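\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Explicit fractional clique decompositions\\ of dense balanced multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r>s\geq 3$, and let $G$ be an $r$-partite graph with parts of size $n$ and partite minimum degree at least $(1-c)n$. Feng, Liu and Yu used an association scheme to prove that $G$ has a fractional $K_s$-decomposition if $r\geq s+2$ and $c$ is at most about $s^{-6}$, or if $r=s+1$, $G$ is $s$-admissible and $c$ is at most about $s^{-5}/3$. We give a short elementary proof of both theorems, in which the weights are written down explicitly. It uses one inclusion--exclusion identity and one counting lemma. It also improves the bounds, for all $s$ and $n$, to $c\leq 1/(2s(s-1)^2)$ and $c\leq 1/(3s(s-1)^2)$, respectively.
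\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$ and a set $U\subseteq V(G)$, we write $d(v)$ for the degree of $v$ and $d(v,U)$ for the number of its neighbours in $U$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices. In particular, we treat an edge as a $2$-clique.

A \emph{fractional $K_s$-decomposition} of $G$ assigns nonnegative weights to the $s$-cliques of $G$ in such a way that the cliques containing any given edge have total weight $1$. In large graphs such a weighting leads to an approximate decomposition into cliques \cite{HR}, and under suitable degree and divisibility conditions to an exact one \cite{BKLO}. Minimum degree conditions for fractional $K_s$-decompositions have therefore received much attention. Combinatorial methods were developed by Dross \cite{Dross} for triangles and by Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO} for all cliques. Montgomery \cite{Montgomery19} showed that minimum degree $(1-\frac{1}{100s})|V(G)|$ suffices, and Delcourt and Postle \cite{DP26} recently obtained the optimal bound $\frac34|V(G)|$ for $s=3$.

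We are concerned with the multipartite problem. An $r$-partite graph $G$ with parts $V_1,\dots,V_r$ is \emph{balanced} if all parts have the same size $n$. Its \emph{partite minimum degree} $\hat\delta(G)$ is the least value of $d(v,V_i)$ over all $i$ and all $v\notin V_i$. For $r=s$, the problem is related to completing partial Latin squares, and it is necessary that every vertex has equally many neighbours in all the other parts. Under this assumption, Bowditch and Dukes \cite{BD} showed that $\hat\delta(G)\geq\frac{24}{25}n$ suffices for $s=3$ and large $n$ (see \cite{ABLP,HC,YF} for recent improvements), and Montgomery \cite{Montgomery17} showed that $\hat\delta(G)\geq(1-\frac{1}{10^6s^3})n$ suffices for every $s\geq3$.

The case $r>s$ was studied by Feng, Liu and Yu \cite{FLY}. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$, and let $d_i=\sum_{j\neq i}|E_{ij}|$. They call $G$ \emph{$s$-admissible} if $d(v,V_i)\leq d(v)/(s-1)$ for all $v$ and $i$ and, when $r=s+1$, also
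\begin{equation}\label{eq:adm}
|E_{ij}|=\frac{d_i+d_j}{s-1}-\frac{|E(G)|}{\binom s2}\qquad\text{for all }i\neq j.
\end{equation}
They showed that these conditions are necessary for a fractional $K_s$-decomposition, and proved the following.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.3]{FLY}}]\label{thm:FLY}
Let $s\geq3$, and let $G$ be an $r$-partite graph with parts of size $n$ and $\hat\delta(G)\geq(1-c)n$. Then $G$ has a fractional $K_s$-decomposition in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $r\geq s+2$ and $c\leq 1/((s-2)(s+1)(s-1)^4)$;
\item[\textup{(ii)}] $r=s+1$, $G$ is $s$-admissible, and $c\leq 1/(3s^3(s-2)^2)$.
\end{enumerate}
\end{Theorem}

Their proof, the only one we know of, follows the method of \cite{BD}. It computes the eigenmatrices of a $5$-class association scheme, inverts a matrix in its Bose--Mesner algebra, and applies a perturbation bound. For $r=s+1$ that matrix is singular, and its kernel needs a separate analysis. We prove the next two theorems by direct counting, without using any earlier result.

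\begin{Theorem}\label{thm:main1}
Let $s\geq3$ and $r\geq s+2$, and let $G$ be an $r$-partite graph with parts of size $n$. If $\hat\delta(G)\geq(1-c)n$ with
\[
c\leq\frac{1}{2s(s-1)^2},
\]
then $G$ has a fractional $K_s$-decomposition.
\end{Theorem}

\begin{Theorem}\label{thm:main2}
Let $s\geq3$, and let $G$ be an $(s+1)$-partite graph with parts of size $n$ that satisfies \eqref{eq:adm}. If $\hat\delta(G)\geq(1-c)n$ with
\[
c\leq\frac{1}{3s(s-1)^2},
\]
then $G$ has a fractional $K_s$-decomposition.
\end{Theorem}

Together they contain Theorem \ref{thm:FLY}, because $2s\leq(s-2)(s+1)(s-1)^2$ and $s-1\leq s(s-2)$ for $s\geq3$. For triangles, the constants $1/64$ and $1/81$ become $1/24$ and $1/36$.

The proof of Theorem \ref{thm:main1} adapts a known argument to the partite setting. It averages the edge-gadget of \cite[Proposition 3.3]{BKLMO} over all $(s+2)$-cliques containing an edge. As in \cite{DP21}, no initial weighting is used.

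An $(s+1)$-partite graph has no $(s+2)$-cliques, so Theorem \ref{thm:main2} needs something else. In an $(s+1)$-clique one can still add weight to a single edge, at the price of removing the same weight from the complementary $(s-1)$-clique. For $s=3$ this is the move used by Dross \cite{Dross}, and we follow his plan of correcting a nearly uniform weighting. The main point is that two edges between the same two parts can use the \emph{same} $(s-1)$-clique, so that the unwanted terms cancel. Weight can then be passed directly between any two such edges, and all the corrections are given by a single formula. Cancellation on a common clique also underlies the gadgets in \cite{Montgomery17}.

Section \ref{sec:prelim} contains the two lemmas shared by both proofs. Theorem \ref{thm:main1} is proved in Section \ref{sec:s+2} and Theorem \ref{thm:main2} in Section \ref{sec:s+1}. Section \ref{sec:conc} mentions two open questions.

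\section{Preliminaries}\label{sec:prelim}

From now on, $r>s\geq3$ and $G$ is an $r$-partite graph with parts $V_1,\dots,V_r$ of size $n$ and $\hat\delta(G)\geq(1-c)n$, where $c\leq1/(2s(s-1)^2)$. Thus a vertex has at most $cn$ non-neighbours in each part other than its own. Put
\[
\gamma=(s-1)c\qquad\text{and}\qquad\theta=\frac{\gamma}{1-\gamma},
\]
and note that $\gamma\leq 1/12$ and $\theta\leq1/11$. Let $\cJ$ be the set of $r$-cliques of $G$, and let $\kappa=|\cJ|$. For an edge $e$, let $\kappa_e$ be the number of members of $\cJ$ containing $e$.

For a clique $Q$, let $\one_Q\in\mathbb{R}^{E(G)}$ be the indicator vector of the set of edges inside $Q$. Our task is to write the all-ones vector $\one$ as a nonnegative combination of the vectors $\one_K$, where $K$ runs over the $s$-cliques. The first lemma supplies signed combinations. Its part (ii) is the edge-gadget of \cite{BKLMO}.

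\begin{Lemma}\label{lem:gadget}
Let $e$ be an edge of a clique $J$. In the sums below, $K$ runs over the $s$-subsets of $J$.
\begin{enumerate}
\item[\textup{(i)}] If $|J|=s+1$, then
\[
\one_e-\one_{J\setminus e}=\frac{1}{s-1}\sum_{K\supseteq e}\one_K-\frac{s-2}{s-1}\sum_{K\not\supseteq e}\one_K.
\]
\item[\textup{(ii)}] If $|J|=s+2$, then
\[
\one_e=\frac{2}{s(s-1)}\sum_{K\supseteq e}\one_K-\frac{s-2}{s(s-1)}\sum_{|K\cap e|=1}\one_K+\frac{s-2}{s}\,\one_{J\setminus e}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $e=\{u,v\}$. Since $e$ is the only edge of $J$ containing both $u$ and $v$, inclusion--exclusion gives
\[
\one_e=\one_J-\one_{J\setminus\{u\}}-\one_{J\setminus\{v\}}+\one_{J\setminus e}.
\]
Every clique $Q$ with at least $s$ vertices satisfies $\one_Q=\binom{|Q|-2}{s-2}^{-1}\sum_{K\subseteq Q,\,|K|=s}\one_K$. Substituting this for $Q=J$, $J\setminus\{u\}$ and $J\setminus\{v\}$ and collecting terms gives both formulas.
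\end{proof}

The second lemma is a routine count. We say that a vertex is \emph{joined} to a clique if it is adjacent to every vertex of that clique.

\begin{Lemma}\label{lem:count}
Let $X_1,\dots,X_{s-1}$ be subsets of distinct parts, each of size at least $(1-c)n$, and let $\cL$ be the set of $(s-1)$-cliques with one vertex in each $X_k$. Then $\cL\neq\emptyset$, and every vertex $w$ outside these $s-1$ parts is joined to all but at most $\theta|\cL|$ members of $\cL$.
\end{Lemma}

\begin{proof}
Any $s-2$ or fewer vertices outside the part containing $X_k$ have at least $|X_k|-(s-2)cn\geq(1-\gamma)n>0$ common neighbours in $X_k$. So a member of $\cL$ can be chosen greedily. Now fix $k$, and group the members of $\cL$ according to their vertices outside $X_k$. Each group has at least $(1-\gamma)n$ members, and at most $cn$ of them contain a non-neighbour of $w$ in $X_k$. Hence at most $\frac{c}{1-\gamma}|\cL|$ members of $\cL$ contain a non-neighbour of $w$ in $X_k$. Summing over $k$ gives the result.
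\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:s+2}

It is enough to treat $r=s+2$. Indeed, every edge lies in exactly $\binom{r-2}{s}$ of the subgraphs induced by $s+2$ parts, so we may add up fractional decompositions of these subgraphs and divide by $\binom{r-2}{s}$. Let $r=s+2$, and put
\[
\rho=1-\frac{1}{(s-1)^2}=\frac{s(s-2)}{(s-1)^2}.
\]
Since $(s+1)c<1$, every edge $e$ extends greedily to a member of $\cJ$, so $\kappa_e>0$.

\begin{Lemma}\label{lem:ratio}
If $e=\{u,v\}$ and $f=\{u,w\}$ are edges with $v$ and $w$ in different parts, then $\kappa_f\geq\rho\kappa_e$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:count} to the neighbourhoods of $u$ in the $s-1$ parts that contain none of $u,v,w$. A member of $\cJ$ containing $e$ is determined by a member of $\cL$ and a vertex in the part of $w$, so $\kappa_e\leq n|\cL|$. On the other hand, $L\cup f$ is an $(s+1)$-clique for at least $(1-\theta)|\cL|$ members $L$ of $\cL$, and each such clique is joined to at least $(1-(s+1)c)n$ vertices in the part of $v$. Since $\theta(1-(s+1)c)\leq\theta(1-\gamma)=\gamma$, we obtain
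\[
\frac{\kappa_f}{\kappa_e}\geq(1-\theta)(1-(s+1)c)\geq1-(s+1)c-\gamma=1-2sc\geq\rho.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main1}]
By the definition of $\kappa_e$,
\begin{equation}\label{eq:formula1}
\one=\sum_{J\in\cJ}\ \sum_{e\subseteq J}\frac{\one_e}{\kappa_e}.
\end{equation}
Fix $J\in\cJ$ and expand the inner sum by Lemma \ref{lem:gadget}(ii). We show that every $s$-subset $K$ of $J$ receives a nonnegative coefficient.

For $i=2,1,0$, let $m_i$ be the mean of $1/\kappa_e$ over the edges $e\subseteq J$ with $|e\cap K|=i$. There are $\binom s2$, $2s$ and $1$ such edges, respectively, so the coefficient of $\one_K$ is
\begin{equation}\label{eq:coef}
m_2-\frac{2(s-2)}{s-1}\,m_1+\frac{s-2}{s}\,m_0.
\end{equation}
By Lemma \ref{lem:ratio}, $1/\kappa_e\geq\rho/\kappa_f$ for any two adjacent edges $e,f$ of $J$. Average this over the adjacent pairs with $|e\cap K|=2$ and $|f\cap K|=1$. Each such $e$ is in $4$ pairs and each such $f$ is in $s-1$ pairs, so $m_2\geq\rho m_1$. The edge $J\setminus K$ is adjacent to every such $f$, so also $m_0\geq\rho m_1$. Therefore \eqref{eq:coef} is at least
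\[
\left(\frac{2(s-1)}{s}\,\rho-\frac{2(s-2)}{s-1}\right)m_1=0.\qedhere
\]
\end{proof}

\section{The case $r=s+1$}\label{sec:s+1}

In this section $G$ satisfies the hypotheses of Theorem \ref{thm:main2}, so $\gamma\leq1/(3s(s-1))$. The initial weighting uses the numbers
\[
t_\ell=\frac{|E(G)|}{\binom s2}-\frac{d_\ell}{s-1}\qquad(1\leq\ell\leq s+1),
\]
which also appear in \cite[Lemma 2.1]{FLY}. Condition \eqref{eq:adm} is needed only in the next lemma.

\begin{Lemma}\label{lem:t}
We have $\sum_{\ell\neq i,j}t_\ell=|E_{ij}|$ for all $i\neq j$, and $(s-1)t_\ell\geq(1-\gamma)n^2$ for all $\ell$.
\end{Lemma}

\begin{proof}
From $\sum_\ell d_\ell=2|E(G)|$ we get $\sum_\ell t_\ell=|E(G)|/\binom s2$. Subtracting $t_i+t_j$ leaves the right side of \eqref{eq:adm}, which proves the first claim. For the second, $d_\ell\leq sn^2$ and $|E(G)|-d_\ell\geq\binom s2(1-c)n^2$, so
\[
(s-1)t_\ell=\frac2s\bigl(|E(G)|-d_\ell\bigr)-\frac{s-2}{s}\,d_\ell\geq(s-1)(1-c)n^2-(s-2)n^2=(1-\gamma)n^2.\qedhere
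\]
\end{proof}

We now define the corrections. Fix $i\neq j$, and let $\cL_{ij}$ be the set of $(s-1)$-cliques that avoid $V_i\cup V_j$. For $e,f\in E_{ij}$, let $\kappa_{e,f}$ be the number of $L\in\cL_{ij}$ for which both $L\cup e$ and $L\cup f$ are cliques. Lemma \ref{lem:count}, applied to the other $s-1$ parts and to each end of $e$ and $f$, gives
\begin{equation}\label{eq:kappa}
(1-2\theta)|\cL_{ij}|\leq\kappa_e\leq|\cL_{ij}|\qquad\text{and}\qquad\kappa_{e,f}\geq(1-4\theta)|\cL_{ij}|>0.
\end{equation}
In particular $\kappa>0$. For $J\in\cJ$ and the edge $e\in E_{ij}$ of $J$, set
\begin{equation}\label{eq:a}
a(J,e)=\sum_{f\in E_{ij}:\ (J\setminus e)\cup f\in\cJ}\frac{\kappa_f-\kappa_e}{\kappa_{e,f}}.
\end{equation}

\begin{Lemma}\label{lem:a}
The numbers $a(J,e)$ have the following properties.
\begin{enumerate}
\item[\textup{(i)}] For each $e\in E_{ij}$, the sum of $a(J,e)$ over all $J\in\cJ$ containing $e$ is $\kappa-|E_{ij}|\kappa_e$.
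\item[\textup{(ii)}] For each $(s-1)$-clique $L$, the sum of $a(J,e)$ over all pairs $(J,e)$ with $J\setminus e=L$ is $0$.
\item[\textup{(iii)}] $|a(J,e)|\leq2\gamma n^2/(1-5\gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each $f\in E_{ij}$ occurs in \eqref{eq:a} for exactly $\kappa_{e,f}$ choices of $J$. So the sum equals $\sum_{f\in E_{ij}}(\kappa_f-\kappa_e)$. Moreover $\sum_{f\in E_{ij}}\kappa_f=\kappa$, because every member of $\cJ$ has exactly one edge in $E_{ij}$.

(ii) Let $V_i$ and $V_j$ be the two parts that $L$ avoids. We are summing $(\kappa_f-\kappa_e)/\kappa_{e,f}$ over all ordered pairs $e,f\in E_{ij}$ with $L\cup e,L\cup f\in\cJ$. Exchanging $e$ and $f$ changes the sign of the summand, so the sum is $0$.

(iii) The sum in \eqref{eq:a} has at most $n^2$ terms. By \eqref{eq:kappa}, each has absolute value at most $2\theta/(1-4\theta)=2\gamma/(1-5\gamma)$.
\end{proof}

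\begin{proof}[\bf Proof of Theorem \ref{thm:main2}]
We claim that
\begin{equation}\label{eq:formula2}
\kappa\cdot\one=\sum_{J\in\cJ}\left(\sum_{\ell=1}^{s+1}t_\ell\,\one_{J\setminus V_\ell}+\sum_{e\subseteq J}a(J,e)\bigl(\one_e-\one_{J\setminus e}\bigr)\right).
\end{equation}
The terms $a(J,e)\one_{J\setminus e}$ cancel by Lemma \ref{lem:a}(ii). At an edge $g\in E_{ij}$, the terms $t_\ell\one_{J\setminus V_\ell}$ contribute $|E_{ij}|\kappa_g$ by Lemma \ref{lem:t}, and the terms $a(J,e)\one_e$ contribute $\kappa-|E_{ij}|\kappa_g$ by Lemma \ref{lem:a}(i). This proves \eqref{eq:formula2}.

Fix $J\in\cJ$. By Lemma \ref{lem:gadget}(i), the expression in the large parentheses is a combination of the $s$-cliques $K=J\setminus V_\ell$, and it remains to check that its coefficients are nonnegative. The coefficient of $\one_K$, multiplied by $s-1$, is
\[
(s-1)t_\ell+\sum_{e\subseteq K}a(J,e)-(s-2)\sum_{e\subseteq J,\ e\not\subseteq K}a(J,e).
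\]
The two sums have $\binom s2$ and $s$ terms, and $\binom s2+s(s-2)=s(3s-5)/2$. By Lemmas \ref{lem:t} and \ref{lem:a}(iii), this quantity is at least
\[
\left(1-\gamma-\frac{s(3s-5)\gamma}{1-5\gamma}\right)n^2\geq\frac{1-\bigl(s(3s-5)+6\bigr)\gamma}{1-5\gamma}\,n^2\geq\frac{1-3s(s-1)\gamma}{1-5\gamma}\,n^2\geq0,
\]
where we used $(1-\gamma)(1-5\gamma)\geq1-6\gamma$ and $s\geq3$. Dividing \eqref{eq:formula2} by $\kappa$ gives a fractional $K_s$-decomposition of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The best possible $c$ in Theorem \ref{thm:main1} is at most $2/s$. To see this, take the complete $(s+2)$-partite graph with parts of size $n$, choose a vertex $v$, and delete $\lfloor2n/s\rfloor+1$ edges from $v$ to each of $s$ other parts. Then $d(v)<(s-1)n$, although $v$ has $n$ neighbours in one part, so the graph is not $s$-admissible. It would be interesting to know whether Theorems \ref{thm:main1} and \ref{thm:main2} hold with $c$ of order $1/s$, as in the non-partite setting \cite{Montgomery19}.

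Our argument does not cover $r=s$, since Lemma \ref{lem:gadget} needs cliques with more than $s$ vertices. We leave open whether the theorem of \cite{Montgomery17} has a comparably short proof.

\end{document}
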